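\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[colorlinks]{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\numberwithin{equation}{section}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{conv}{Convention}

\newcommand{\Z}{\mathbb Z}
\newcommand{\uZ}{\underline{\Z}}
\newcommand{\uC}{\underline{C}}
\newcommand{\Mfld}{\mathrm{Mfld}_n^{H,\partial}}
\newcommand{\Burn}{\mathrm{Burn}}
\newcommand{\Proj}{\mathrm{Proj}_H}
\newcommand{\Perf}{\mathrm{Perf}_H}
\newcommand{\res}{\mathrm{res}}
\newcommand{\tr}{\mathrm{tr}}

\title[Relative chains and equivariant scissors congruence]
{Relative chains and scissors congruence $K$-theory of $G$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

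\begin{document}

\begin{abstract}
We give a short proof of the theorem of Merling, Ng, Semikina, Send\'on Blanco and Williams that the equivariant Euler characteristic of compact $G$-manifolds lifts to a map of $K$-theory spectra. The map sends a flag of manifolds to the relative singular chains of its fixed point sets. Excision shows that it is well defined, and a count of cells computes it on $\pi_0$. We also give short proofs that the source has the equivariant scissors congruence group as $\pi_0$, and that these groups form a Mackey functor.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Scissors congruence began as a question about polyhedra, and Zakharevich \cite{Zak} showed that its classical groups are the bottom homotopy groups of $K$-theory spectra. The counterparts of these groups for smooth manifolds are the $SK$-groups of Karras, Kreck, Neumann and Ossa \cite{KKNO}. Hoekzema, Merling, Murray, Rovi and Semikina \cite{HMMRS} realized a version for manifolds with boundary as $\pi_0$ of a squares $K$-theory in the sense of \cite{CKMZ}, and they lifted the Euler characteristic to a map from this $K$-theory to $K(\Z)$.

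Merling, Ng, Semikina, Send\'on Blanco and Williams \cite{MNSSW} carried this over to manifolds with an action of a finite group $G$. We reprove their two theorems. The first concerns the scissors congruence groups $SK^H$ of compact $n$-dimensional $H$-manifolds with boundary.

\begin{introthm}\label{thmA}
Restriction, induction and conjugation of manifolds make the groups $SK^H$, for $H\leq G$, into a Mackey functor.
\end{introthm}

The second is our main subject. Its target is the equivariant $K$-theory of the constant coefficient system, defined by Calle, Chan and Mejia \cite{CCM}. Writing $WJ=N_H(J)/J$ and summing over conjugacy classes of subgroups $J\leq H$, one has
\begin{equation}\label{split}
\pi_0\big(K_G(\uZ)^H\big)\cong\Burn(H)\oplus\bigoplus_{(J)}\widetilde K_0(\Z[WJ]),
\end{equation}
where $\Burn(H)$ is the Burnside ring.

\begin{introthm}\label{thmB}
For every $H\leq G$ and $n\geq0$ there is a map of spectra
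\[
K^\square(\Mfld)\longrightarrow K_G(\uZ)^H .
\]
The source has $\pi_0\cong SK^H$, and on $\pi_0$ the map is $[M]\mapsto(\chi_H(M),0)$, where $\chi_H$ is the equivariant Euler characteristic.
\end{introthm}

The map in \cite{MNSSW} is a composite of three: a map to the squares $K$-theory of retractive $H$-spaces, an equivalence of the latter with the fixed points of equivariant $A$-theory \cite{MM}, and the equivariant linearization of \cite{CCM}. It is evaluated on $\pi_0$ one orbit type at a time. This requires unwinding the splitting of Badzioch and Dorabia{\l}a \cite{BD}, knowing that linearization respects that splitting, and computing Euler characteristics of homotopy orbit spaces. Calle and Chan \cite{CC} have since refined the map to one of genuine $G$-spectra, again by way of $A$-theory. We do not treat that refinement.

Our proof uses none of these steps. The map is given by one formula,
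\[
(M_0\subseteq\dots\subseteq M_k)\ \longmapsto\ \big(H/J\mapsto C_*(M_j^J,M_i^J)\big)_{i\leq j},
\]
whose right side is already a simplex of Waldhausen's $S_\bullet$-construction. There is no need to separate the orbit types, since the $H$-set of cells in each dimension spans a free coefficient system. The same computation shows that the second coordinate in Theorem~\ref{thmB} vanishes; the statement in \cite{MNSSW} concerns only the first.

The ingredients are known, and our contribution is the shorter route through them. The closest earlier argument is the non-equivariant one in \cite[\S5]{HMMRS}, from which we take the use of singular chains and the observation in Lemma~\ref{cover}. Passing from a flag to its subquotients comes from Waldhausen's discussion of the Thomason construction \cite[\S1.3]{Wal}, although we do not need his comparison theorem. Chain complexes over the orbit category are due to Bredon \cite{Bre}, and their classes in $K_0$ were studied by L\"uck \cite{Luck}. The collar arguments in Lemma~\ref{glue} and Proposition~\ref{K0} are adapted from \cite{HMMRS}, and the bisets of Section~\ref{sec:mackey} are a standard device \cite{Bouc}.

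\subsection*{Overview}
Section~\ref{sec:sk} recalls $SK^H$ and $\chi_H$. Section~\ref{sec:mackey} proves Theorem~\ref{thmA}. Section~\ref{sec:K}, which is independent of Section~\ref{sec:mackey}, proves Theorem~\ref{thmB}.

\begin{conv}
We fix a finite group $G$, a subgroup $H$ and a dimension $n$. An \emph{$H$-manifold} is a compact smooth $n$-manifold with a smooth $H$-action. It may have boundary, and no orientation is assumed. Categories are made small by bounding cardinalities.
\end{conv}

\section{Cut-and-paste invariants of $H$-manifolds}\label{sec:sk}

\subsection{The $SK$-groups}
Let $M_1$ and $M_2$ be $H$-manifolds, and let $\phi\colon\Sigma\to\Sigma'$ be an equivariant diffeomorphism between invariant unions of components of $\partial M_1$ and $\partial M_2$. Equivariant collars \cite{Kan} make $M_1\cup_\phi M_2$ an $H$-manifold, unique up to equivariant diffeomorphism. Let $\Gamma^H$ be the group completion of the monoid of equivariant diffeomorphism classes of $H$-manifolds under disjoint union.

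\begin{definition}
The group $SK^H=SK_n^{H,\partial}$ is the quotient of $\Gamma^H$ by the relations $[M_1\cup_\phi M_2]=[M_1\cup_\psi M_2]$ for all $\phi,\psi\colon\Sigma\to\Sigma'$ as above.
\end{definition}

\begin{lemma}\label{glue}
The group $SK^H$ is also the quotient of $\Gamma^H$ by the relations
\begin{equation}\label{rel}
[M_1\cup_\phi M_2]=[M_1]+[M_2]-[\Sigma\times I],
\end{equation}
where $H$ acts trivially on the interval $I$.
\end{lemma}

\begin{proof}
The right side of \eqref{rel} does not involve $\phi$, so these relations imply the defining ones. Conversely, cut $(M_1\cup_\phi M_2)\sqcup(\Sigma\times I)$ along the seam and along the middle of the cylinder, and paste one half of the cylinder to each $M_i$. Attaching a collar does not change an $H$-manifold, so the result is $M_1\sqcup M_2$.
\end{proof}

\subsection{The Euler characteristic}
The Burnside ring $\Burn(H)$ is the Grothendieck group of finite $H$-sets under disjoint union. For a finite $H$-CW complex $X$ whose $k$-cells form the $H$-set $E_k$, one defines
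\[
\chi_H(X)=\sum_k(-1)^k[E_k]\in\Burn(H).
\]
This applies to $H$-manifolds, which all admit finite $H$-CW structures by Illman's theorem \cite{Ill}. The value does not depend on the cell structure, as Lemma~\ref{cells} will also show.

\section{The $SK$-groups form a Mackey functor}\label{sec:mackey}

We use the axiomatic definition of a Mackey functor \cite{Webb}. It asks for homomorphisms $\res^H_K$, $\tr^H_K$ and $c_g$, for $K\leq H\leq G$ and $g\in G$, with the following properties. The maps $\res^H_H$, $\tr^H_H$ and $c_h$ for $h\in H$ are identities; each of the three families is transitive; conjugation commutes with the other two; and for $J,K\leq H$,
\begin{equation}\label{mackey}
\res^H_J\,\tr^H_K=\sum_{JhK\in J\backslash H/K}\tr^J_{J\cap{}^hK}\;\res^{{}^hK}_{J\cap{}^hK}\;c_h,
\qquad {}^hK=hKh^{-1}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $U$ be a finite $(H,K)$-biset on which $K$ acts freely. For a $K$-manifold $M$, the $H$-manifold $U\times_KM$ is a finite disjoint union of copies of $M$. The construction commutes with disjoint union and with gluing, so it induces $U_*\colon SK^K\to SK^H$. This map depends only on the isomorphism class of $U$, and
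\[
(U\sqcup U')_*=U_*+U'_*,\qquad (V\times_HU)_*=V_*U_* .
\]
Restriction, induction and conjugation are the cases where $U$ is the $(K,H)$-biset $H$, the $(H,K)$-biset $H$, and the $({}^gH,H)$-biset $gH$.

The $(H,H)$-biset $H$ induces the identity, which gives the first axiom. In the transitivity and commutation axioms, multiplication in $G$ identifies the bisets on the two sides with the same coset in $G$. Finally, the left side of \eqref{mackey} is induced by the $(J,K)$-biset $H$, which is the disjoint union of the double cosets $JhK\cong J\times_{J\cap{}^hK}hK$. These induce the terms on the right.
\end{proof}

\section{The Euler characteristic on scissors congruence $K$-theory}\label{sec:K}

\subsection{The squares category of $H$-manifolds}
We recall the definitions of \cite{MNSSW}. An \emph{$SK$-embedding} $N\to M$ is a smooth equivariant embedding of $H$-manifolds under which each component of $\partial N$ either misses $\partial M$ or maps onto a component of $\partial M$. We write embeddings as inclusions. By the inverse function theorem, the frontier of $N$ in $M$ is
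\begin{equation}\label{frontier}
N\cap\overline{M\setminus N}=\partial N\setminus\partial M .
\end{equation}
The squares category $\Mfld$ has the $H$-manifolds as objects, the $SK$-embeddings as both horizontal and vertical morphisms, and $\emptyset$ as basepoint. A commutative square of $SK$-embeddings
\begin{equation}\label{square}
\begin{tikzcd}
N\ar[r,tail]\ar[d,hook]&M\ar[d,hook]\\
N'\ar[r,tail]&M'
\end{tikzcd}
\end{equation}
is \emph{distinguished} if it is a pushout, that is, if $M\cup N'=M'$ and $M\cap N'=N$.\footnote{It makes no difference whether the pushout is taken in spaces or in $H$-manifolds and smooth equivariant maps. The latter universal property, tested on invariant bump functions, forces the two equations. Conversely, given the equations, smooth maps glue by Lemma~\ref{cover}.} Such squares are closed under horizontal and vertical composition and under disjoint union.

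\begin{lemma}\label{cover}
In a distinguished square \eqref{square}, the interiors of $M$ and $N'$, taken as subsets of $M'$, cover $M'$.
\end{lemma}

\begin{proof}
The open set $M'\setminus M$ lies in $N'$, so we need only consider a point $x$ of the frontier of $M$ in $M'$. Since $N'$ is closed, $x\in M\cap N'=N$. By \eqref{frontier} we have $x\in\partial M$, and so, by \eqref{frontier} again, $x$ is not in the frontier of $N$ in $M$. Thus $x$ has a neighborhood $U$ in $M'$ with $U\cap M\subseteq N$. As $U\setminus M\subseteq N'$, we get $U\subseteq N'$.
\end{proof}

\subsection{The spectrum and its $\pi_0$}
Let $T_k$ be the category whose objects are the flags $M_0\rightarrowtail\dots\rightarrowtail M_k$ of $SK$-embeddings and whose morphisms are the ladders of distinguished squares. Under disjoint union, $T_\bullet$ is a simplicial symmetric monoidal category. The realization of such a category is an $E_\infty$ space, and symmetric monoidal simplicial functors induce $E_\infty$ maps \cite[\S2]{CKMZ}. The realization $|T_\bullet|$ is connected, and $K^\square(\Mfld)$ is defined to be the spectrum of the infinite loop space $\Omega|T_\bullet|$.

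For an $H$-manifold $M$, let $[M]\in K_0^\square(\Mfld)=\pi_1|T_\bullet|$ be the loop that goes out along the horizontal edge $\emptyset\rightarrowtail M$ and returns along the vertical edge $\emptyset\hookrightarrow M$.

\begin{prop}\label{K0}
The assignment $[M]\mapsto[M]$ is an isomorphism $SK^H\cong K_0^\square(\Mfld)$.
\end{prop}

\begin{proof}
We first recall the presentation of \cite[Theorem 3.1]{CKMZ} in our case. The $2$-cells of $|T_\bullet|$ come from composable pairs in either direction and from distinguished squares, and $\pi_1$ is abelian because $|T_\bullet|$ is an $E_\infty$ space. Collapse the spanning tree of vertical edges out of $\emptyset$. The pairs $\emptyset\to N\to M$ then say that every vertical edge is trivial and that a horizontal edge $N\rightarrowtail M$ represents $[M]-[N]$. The other pairs add nothing. So $\pi_1$ is generated by the $[M]$, subject to $[\emptyset]=0$ and
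\begin{equation}\label{four}
[M]-[N]=[M']-[N']
\end{equation}
for each distinguished square. The squares with $N=\emptyset$ give diffeomorphism invariance and additivity. Hence $\pi_1$ is the quotient of $\Gamma^H$ by \eqref{four}, and by Lemma~\ref{glue} it remains to compare \eqref{four} with \eqref{rel}.

Given $M'=M_1\cup_\phi M_2$, let $N\cong\Sigma\times I$ be an equivariant bicollar of the seam. With $M=M_1\cup N\cong M_1$ and $N'=N\cup M_2\cong M_2$ we obtain a distinguished square, for which \eqref{four} is \eqref{rel}.

Conversely, given a distinguished square, let $P$ be the closure of $M\setminus N=M'\setminus N'$. Since $P\subseteq M$, we have $N\cap P=N'\cap P$; call this $\Sigma$. By \eqref{frontier}, $\Sigma$ is an invariant union of boundary components of both $N$ and $N'$, and it misses $\partial M$ and $\partial M'$. So $P$ is an $H$-manifold with $M=N\cup_\Sigma P$ and $M'=N'\cup_\Sigma P$. By \eqref{rel}, both sides of \eqref{four} equal $[P]-[\Sigma\times I]$.
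\end{proof}

\subsection{Review of $K$-theory for coefficient systems}
A \emph{coefficient system} is a contravariant functor from the category of orbits $H/J$ to abelian groups. Equivalently, it is a module over the integral category ring of this finite category. A finite $H$-set $E$ gives the free system $\uZ[E]\colon H/J\mapsto\Z[E^J]$. The summands of such systems form the category $\Proj$ of finitely generated projectives, and by construction $K_G(\uZ)^H\simeq K(\Proj)$ \cite[\S3]{CCM}.

The decomposition \eqref{split} is defined as follows. L\"uck's isomorphism $K_0(\Proj)\cong\bigoplus_{(J)}K_0(\Z[WJ])$ \cite[Theorem 10.34]{Luck}, which is the splitting of \cite{CCM} on $\pi_0$, sends $P$ to the quotients of the $P(H/J)$ by the images of all $P(H/K)$ with $J\lneq K$. The augmentation splits each summand as $\Z\oplus\widetilde K_0(\Z[WJ])$, and the class of the rank one free module is identified with $[H/J]\in\Burn(H)$. For $P=\uZ[E]$, the quotient is spanned by the points of $E$ with stabilizer exactly $J$. It is therefore free over $\Z[WJ]$, with one generator for each orbit of type $H/J$. Thus
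\begin{equation}\label{free}
[\uZ[E]]=([E],0).
\end{equation}

Let $\Perf$ be the Waldhausen category of \emph{perfect} complexes of coefficient systems, those quasi-isomorphic to a bounded complex in $\Proj$. Its cofibrations are the injections and its weak equivalences are the quasi-isomorphisms. If two terms of a short exact sequence of complexes are perfect, then so is the third. Recall that an object of $wS_k\Perf$ is a diagram $(P_{ij})_{0\leq i\leq j\leq k}$ with $P_{ii}=0$ in which each $0\to P_{ij}\to P_{il}\to P_{jl}\to0$ is exact. A morphism is a termwise quasi-isomorphism of diagrams. We use two standard facts.
\begin{enumerate}
\item[(i)] For any ring, the inclusion of finitely generated projective modules into perfect complexes is an equivalence on $K$-theory \cite[II.9.7.5 and V.2.7]{Wei}. In particular $K(\Proj)\simeq K(\Perf)$.
\item[(ii)] The spectrum $K(\Perf)$ is that of the infinite loop space $\Omega|wS_\bullet\Perf|$, with the $E_\infty$ structure given by direct sum \cite[\S1.3]{Wal}. The category $wS_0\Perf$ is a point, and the class of a complex $P$ in $K_0$ is the loop formed by the edge $P\in wS_1\Perf$.
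\end{enumerate}

\subsection{The relative chain map}
For $H$-spaces $Y\subseteq X$, the relative singular chains
\[
\uC(X,Y)\colon H/J\longmapsto C_*(X^J,Y^J)
\]
form a complex of coefficient systems, because $X^J=\mathrm{Map}^H(H/J,X)$. We take $C_*(X^J,Y^J)$ to be free on the singular simplices that do not lie in $Y^J$, so that $\uC(X,X)$ is equal to $0$. We write $\uC(X)$ for $\uC(X,\emptyset)$.

\begin{lemma}\label{cells}
If $X$ is a finite $H$-CW complex, then $\uC(X)$ is perfect and its class in $K_0$ is $(\chi_H(X),0)$.
\end{lemma}

\begin{proof}
Let $X_k$ be the $k$-skeleton and $E_k\times\Delta^k\to X_k$ the equivariant characteristic map of the $k$-cells. It assigns to each element of $E_k^J$ a singular simplex of $X_k^J$ with boundary in $X_{k-1}^J$. This defines a chain map from $\uZ[E_k]$, placed in degree $k$, to $\uC(X_k,X_{k-1})$. It is a quasi-isomorphism, since $X^J$ is a CW complex whose set of $k$-cells is $E_k^J$. By induction using the exact sequences
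\[
0\to\uC(X_{k-1})\to\uC(X_k)\to\uC(X_k,X_{k-1})\to0,
\]
the complex $\uC(X)$ is perfect with class $\sum_k(-1)^k[\uZ[E_k]]$. Now apply \eqref{free}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Define
\[
F\colon T_k\longrightarrow wS_k\Perf,\qquad
(M_0\rightarrowtail\dots\rightarrowtail M_k)\longmapsto\big(\uC(M_j,M_i)\big)_{i\leq j}.
\]
Each $\uC(M_j,M_i)=\uC(M_j)/\uC(M_i)$ is perfect by Lemma~\ref{cells}. The exact sequences required of an object of $wS_k\Perf$ are those of the triples $(M_l,M_j,M_i)$.

A morphism of $T_k$ gives, for each $i\leq j$, a distinguished square \eqref{square} with $(M,N)=(M_j,M_i)$. For every $J\leq H$, Lemma~\ref{cover} implies that the interiors of $M^J$ and $(N')^J$ cover $(M')^J$, and these two subspaces meet in $N^J$. By excision,
\[
C_*(M^J,N^J)\longrightarrow C_*\big((M')^J,(N')^J\big)
\]
is a quasi-isomorphism. So $F$ is a well-defined functor.

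The simplicial operators act on both sides by reindexing, so $F$ is simplicial. Simplices are connected, so the inclusions of two flags into their disjoint union induce a natural isomorphism $F(-)\oplus F(-)\cong F(-\sqcup-)$. It is coherent and compatible with reindexing, by the universal property of the direct sum. Thus $F$ is symmetric monoidal and induces an $E_\infty$ map $|T_\bullet|\to|wS_\bullet\Perf|$. Looping, and using (i) and (ii), we obtain a map of spectra
\[
K^\square(\Mfld)\longrightarrow K(\Perf)\simeq K(\Proj)\simeq K_G(\uZ)^H .
\]

By Proposition~\ref{K0}, the source has $\pi_0\cong SK^H$, generated by the loops $[M]$. The functor $F$ sends the vertical edge of such a loop to the point $wS_0\Perf$, and it sends the horizontal edge $\emptyset\rightarrowtail M$ to the edge $\uC(M)$. Hence $[M]$ maps to the class of $\uC(M)$, which is $(\chi_H(M),0)$ by Lemma~\ref{cells}.
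\end{proof}

\end{document}
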